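# Hölder continuity of the gradient for p-Laplace type equations with nonlinear oblique boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that viscosity solutions of degenerate or singular elliptic and parabolic equations of $p$-Laplace type are $C^{1,\alpha}$ up to the boundary under general oblique boundary conditions. The equation may be fully nonlinear and nonconvex. The boundary condition need only be Lipschitz in the gradient, and the domain need only be $C^1$. The main tool is the auxiliary function $|\xi'|^2+\varepsilon N^2$ of Dong and Lieberman, used through its Legendre transform.

## 1. Introduction

Consider
$$u_t=|Du|^\gamma\Big(\Delta u+(p-2)\frac{D^2u\,Du\cdot Du}{|Du|^2}\Big)+f,\qquad 1<p<\infty,\quad \gamma>-1. \tag{1}$$
For $\gamma=p-2$ this is the parabolic $p$-Laplace equation, and for $\gamma=0$ it is the normalized one. We ask whether $Du$ is Hölder continuous up to the boundary under an oblique boundary condition.

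### Previous results

- **Interior estimates** are due to DiBenedetto–Friedman [DF] for $\gamma=p-2$, Jin–Silvestre [JS] for $\gamma=0$, and Imbert–Jin–Silvestre [IJS] in general. Bounded $f$ is treated in [A, AR]. For $u_t=|Du|^\gamma F_0(D^2u)+f$, see [LLY] for convex $F_0$, and [WJ] for equations close to the heat equation.
- **Dirichlet and conormal conditions** were treated by Lieberman [L88, L90] in divergence form. For Dirichlet data in nondivergence form see [LLYZ, Y].
- **Oblique conditions for uniformly elliptic or parabolic equations**, without a singularity at $Du=0$, are treated in [LT, D, LZ, CM].
- **The elliptic equation $|Du|^\gamma F_0(D^2u)=f$**, $\gamma\ge0$, is treated with Neumann data in [BV] and with linear oblique data in [BKO]. There the gradient dependence cancels when $f=0$. This fails for (1).
- **The closest result** is due to Gao–Yan–Zhou [GYZ]. For $\gamma=p-2$ they construct Lipschitz solutions with $|Du|^{m-1}\partial_\nu u=\varphi$, $m\ge0$, in strictly convex $C^{2,\beta}$ domains. They obtain Hölder continuity of $Du$ up to the boundary for $m=1$ and $m=p-1$. For all other $m$, including the contact angle case $m=0$, they obtain it only in the interior.

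### The new result

Let $n\ge2$, $\gamma>-1$ and $\Lambda,L\ge1$. Let $\mathcal M^\pm_\Lambda$ be the Pucci operators with ellipticity constants $1/\Lambda$ and $\Lambda$. Let $\mathcal F(\gamma,\Lambda)$ be the class of functions $F(\xi,X)$, defined for $\xi\ne0$ and symmetric $X$, such that $F(\xi,0)=0$ and
$$|\xi|^\gamma\mathcal M^-_\Lambda(X-Y)\le F(\xi,X)-F(\xi,Y)\le|\xi|^\gamma\mathcal M^+_\Lambda(X-Y),\tag{F1}$$
$$|F(\xi,X)-F(\tilde\xi,X)|\le\Lambda|\xi|^{\gamma-1}|\xi-\tilde\xi|\,|X|\quad\text{if }|\xi-\tilde\xi|\le|\xi|/2.\tag{F2}$$
For suitable $\Lambda$, this class contains the operator in (1). It also contains $|\xi|^\gamma F_0(X)$ for any uniformly elliptic $F_0$ with $F_0(0)=0$.

For a closed set $E$ put $Q_r(E)=(E\cap B_r)\times(-r^2,0]$. Let $\Omega$ be a $C^1$ domain with inner unit normal $\nu$. We study
$$|u_t-F(Du,D^2u)|\le K_0\ \text{ for }x\in\Omega,\qquad b(x,t,u,Du)=0\ \text{ for }x\in\partial\Omega.\tag{2}$$
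Write $P=(x,t)$. For $z,\tilde z$ in the range of $u$, for $s\ge0$, and for some $\sigma\in(0,1]$, assume
$$b(P,z,\xi+s\nu(x))-b(P,z,\xi)\ge s,\qquad |b(P,z,\xi)-b(P,z,\tilde\xi)|\le L|\xi-\tilde\xi|,\tag{B1}$$
$$|b(P,z,\xi)-b(\tilde P,\tilde z,\xi)|\le K_0\big(|P-\tilde P|^\sigma(1+|\xi|)+|z-\tilde z|^\sigma\big).\tag{B2}$$

**Theorem.** *There is $\alpha=\alpha(n,\gamma,\Lambda,L,\sigma)>0$ with the following property. Let $F\in\mathcal F(\gamma,\Lambda)$, let $b$ satisfy (B1)–(B2), and let $u$ be a viscosity solution of (2) in $Q_1(\overline\Omega)$ with $|u|\le K_0$. Then, in $Q_{1/2}(\overline\Omega)$, the gradient exists, $|Du|\le C$, and*
$$|Du(x,t)-Du(y,s)|\le C\big(|x-y|+|t-s|^{1/2}\big)^\alpha,\qquad |u(x,t)-u(x,s)|\le C|t-s|^{(1+\alpha)/2}.$$
*The constant $C$ depends only on $n,\gamma,\Lambda,L,\sigma,K_0$ and $\Omega$.*

Elliptic equations are included as the time-independent case.

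**Corollary.** *Let $\Omega$ be $C^{1,\sigma}$, let $f$ be bounded and continuous, and let the boundary coefficients below be Hölder continuous. For all $p>1$ and $\gamma>-1$, solutions of (1) have Hölder continuous gradient up to the lateral boundary under each of these conditions:*

1. *$\mathbf b\cdot Du+cu=\varphi$, with $\inf\mathbf b\cdot\nu>0$;*
2. *$\partial_\nu u=\varphi|Du|$ or $\partial_\nu u=\varphi\sqrt{1+|Du|^2}$, with $\sup|\varphi|<1$;*
3. *$|Du|^{m-1}\partial_\nu u=\varphi$, with any $m>0$.*

*Proof.* In cases 1 and 2, multiply the condition by a constant to get (B1)–(B2).

In case 3, let $s=S(r,\varphi)$ solve $(r^2+s^2)^{(m-1)/2}s=\varphi$. Implicit differentiation gives $|S_r|\le|m-1|/\min(1,m)$. If $m\ge1$, the $s$-derivative of the left side is at least $|s|^{m-1}$, so $S$ is $1/m$-Hölder in $\varphi$. If $m<1$, then $|S_\varphi|\le C(1+r)$ for bounded $\varphi$. Only the sign of $b$ matters, so we may take $b=\xi\cdot\nu-S(|\xi-(\xi\cdot\nu)\nu|,\varphi)$. ∎

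This gives boundary regularity for all the values of $m$ left open in [GYZ]. As far as I know, the theorem is new even for $p$-harmonic functions in a half-ball with a constant, non-normal oblique vector. The exponent comes from compactness and is not explicit, whereas [BKO, GYZ] give sharp exponents in the cases they cover.

### Method

Lieberman [L18], developing a construction of Dong [D], bounds the gradient of classical solutions by applying the maximum principle to $W=|\xi'|^2+\varepsilon N^2$. Here $N$ is the boundary condition, mollified at a scale proportional to $N$ itself.

We use the Legendre transform of $W$ as a two-point test function. It keeps the boundary condition from interfering with the doubling of variables. This gives a Lipschitz estimate. It also shows that an ancient Lipschitz solution has a linear blow-down unless $W(Du)\le W(0)$ everywhere. Letting $\varepsilon\to0$ reduces that remaining case to one dimension.

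We also use the Ishii–Lions method [IL], and the ideas behind Barles's weak Bernstein method and boundary-adapted test functions [Ba1, Ba2]. Applying the weak Harnack inequality to a convex function of $Du$ follows [JS]. The final iteration follows the degenerate/nondegenerate alternative of [DF, IJS, A] and Savin's small perturbation scheme [S].

## 2. Conventions

Write $x=(x',x_n)$, and let $|X|$ be the operator norm. Fix an even integer $\ell\ge4$ with $(\ell-1)(1+\gamma)>1$. We keep the same $\ell$ when $\gamma$ is replaced by $0$.

**Solutions.** A $C^2$ function $\phi$ is *admissible* at $(x_0,t_0)$ in either of two cases:

- $D\phi(x_0,t_0)\neq0$;
- $x_0$ is an interior point and $|\phi(x,t)-\phi(x_0,t)|\le C|x-x_0|^\ell$ nearby. Then $F(D\phi,D^2\phi)$ is read as $0$.

Local extrema are taken relative to $\overline\Omega\times\{t\le t_0\}$. A continuous function $u$ solves (2) if, for admissible $\phi$:

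- at a local maximum of $u-\phi$, either $\phi_t\le F(D\phi,D^2\phi)+K_0$, or $x_0\in\partial\Omega$ and $b(x_0,t_0,u,D\phi)\ge0$;
- at a local minimum, either $\phi_t\ge F(D\phi,D^2\phi)-K_0$, or $x_0\in\partial\Omega$ and $b(x_0,t_0,u,D\phi)\le0$.

In the second case of admissibility, it suffices to test with $\psi(t)\pm C|x-x_0|^\ell$. These functions are admissible at all nearby points, and $|D\phi|^\gamma|D^2\phi|\to0$ as $x\to x_0$. The usual arguments therefore give stability under uniform convergence, and show that one-sided and two-sided extrema in time define the same solutions. The definition asks no more than the standard ones [CIL, OS].

**Model solutions.** Let $\mathbb H_a=\{x_n\ge-a\}$, $a\ge0$. Throughout, $g:\mathbb R^{n-1}\to\mathbb R$ is $L$-Lipschitz and
$$\beta(\xi)=\xi_n-g(\xi').$$
A *model solution* satisfies $u_t=F(Du,D^2u)$ and $\beta(Du)=0$ on the flat boundary, if there is one.

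**Scaling.** The map
$$u\mapsto\frac{u(rx,\lambda^{-\gamma}r^2t)}{\lambda r}\tag{3}$$
replaces $F$ by $r\lambda^{-1-\gamma}F(\lambda\xi,\lambda X/r)\in\mathcal F(\gamma,\Lambda)$ and $g$ by $g(\lambda\,\cdot)/\lambda$. It multiplies the error in the equation by $r\lambda^{-1-\gamma}$. The class $\mathcal F(\gamma,\Lambda)$ is rotation invariant and compact under locally uniform convergence.

**Two standard tools.**

*Theorem on sums* [CIL, Theorem 3.2]. Let $u_1,u_2$ be continuous on locally compact sets and let $\varphi\in C^2$. Suppose $u_1(P_1)-u_2(P_2)-\varphi(P_1,P_2)$ has a local maximum. Then for every $\vartheta>0$ there are a limiting superjet $(D_1\varphi,X)$ of $u_1$ and a limiting subjet $(-D_2\varphi,Y)$ of $u_2$ with $\operatorname{diag}(X,-Y)\le D^2\varphi+\vartheta I$.

*Krylov–Safonov weak Harnack inequality* ([WL, IS], with the usual chaining). Let $w\ge0$ satisfy $w_t\ge\mathcal M^-_\Lambda(D^2w)$ in the viscosity sense in $O\times(t_1,t_2]$, where $O$ is open and connected. Let $S,S'$ be compact subsets, with $S$ strictly earlier than $S'$. Then $(\int_Sw^s)^{1/s}\le C\inf_{S'}w$, where $s>0$ and $C$ do not depend on $w$.

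**A thin ellipsoid.** Put
$$\rho(x)=\big(4|x'|^2+(16Lx_n-\tfrac12)^2\big)^{1/2},\qquad x^*=\frac{e_n}{32L}.$$
Then $\rho(x^*)=0$, $\rho(0)=\frac12$, $\{\rho\le1\}\subset B_{2/3}$ and $\{\rho\le\frac14\}\subset\{x_n\ge\frac1{64L}\}$. Also
$$-\partial_n(\rho^2)\ge8L\ge2L|D'(\rho^2)|\quad\text{on }\{\rho\le1,\ x_n\le\tfrac1{64L}\}.\tag{4}$$

## 3. Adapted gauges

A *gauge* is a function $W\in C^1(\mathbb R^n)$ with Lipschitz gradient and $C^{-1}I\le D^2W\le CI$ almost everywhere. Its Legendre transform $W^*$ is also a gauge, and $DW^*=(DW)^{-1}$. We call $W$ *adapted* if $\partial_nW$ has the same sign as $\beta$ everywhere.

The next lemma is the flat case of the construction in [L18, §3].

**Lemma 1.** *There are a function $N$ with $|\beta|/2\le|N|\le2|\beta|$ and a constant $\varepsilon_0(n,L)>0$ such that*
$$W_\varepsilon(\xi)=|\xi'|^2+\varepsilon N(\xi)^2$$
*is an adapted gauge for $0<\varepsilon\le\varepsilon_0$. Its constant depends only on $n,L,\varepsilon$.*

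*Proof.* With a standard mollifier $\chi$, put $G(\xi',s)=\int g(\xi'+\kappa sy)\chi(y)\,dy$. For $s\ne0$ this function is smooth, and
$$|G_{\xi'}|\le L,\qquad |G_s|+|sG_{ss}|\le C_n\kappa L,\qquad |sD^2G|\le C(n,L,\kappa).$$
Fix $\kappa$ with $C_n\kappa L=\frac14$. Define $N(\xi)$ by
$$N+G(\xi',N)=\xi_n.$$
Then $N$ is Lipschitz and $|N-\beta|\le|N|/4$, so $N$ has the sign of $\beta$.

Where $N\ne0$, implicit differentiation gives $|ND^2N|\le C$ and
$$N_n=(1+G_s)^{-1}\in[\tfrac45,\tfrac43],\qquad N_n^2+NN_{nn}=N_n^2(1-NG_{ss}N_n)\ge\tfrac13 .$$
The gradient of $N^2$ is continuous, vanishes on the null set $\{N=0\}$, and has bounded derivative elsewhere. Hence it is Lipschitz, and almost everywhere
$$D^2(N^2)v\cdot v\ge\tfrac23v_n^2-C|v'||v|\ge\tfrac13v_n^2-C|v'|^2 .$$
So $W_\varepsilon$ is a gauge for small $\varepsilon$. It is adapted because $\partial_nW_\varepsilon=2\varepsilon NN_n$. ∎

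Adaptedness is used as follows. Let $x,y\in\mathbb H_a$, $h>0$ and $\xi=DW^*((x-y)/h)$. Then $\beta(\xi)$ has the sign of $x_n-y_n$. Consequently, **every vector $d$ with $d_n<-L|d'|$ satisfies**
$$\beta(\xi+d/2)<0\ \text{ if }x\in\partial\mathbb H_a,\qquad \beta(\xi-d/2)>0\ \text{ if }y\in\partial\mathbb H_a.\tag{5}$$

From now on $z=x-y$ and $\bar x=(x+y)/2$.

**Lemma 2.** *Let $|u_t-F(Du,D^2u)|\le\delta$, with $\beta(Du)=0$ on $\partial\mathbb H_a$. Suppose $u(x,t)-u(y,t)-\varphi(z,\bar x,t)$ has a local maximum, where $\varphi\in C^2$. At that point put $\xi=D_z\varphi$ and $d=D_{\bar x}\varphi$. Assume (5) and*
$$\xi\neq0,\qquad\theta:=\frac{|d|}{|\xi|}<\frac1{6\Lambda^2},\qquad D^2_{(z,\bar x)}\varphi\le\operatorname{diag}(A,B),\qquad A\le KI,\quad K>0.$$
*Then, with $C=C(n,\Lambda)$,*
$$\varphi_t\le2\delta+|\xi|^\gamma\big(\mathcal M^+_{2\Lambda}(B)+CK\theta^2\big).\tag{6}$$
*If $A$ has an eigenvalue at most $-\mu<0$, then also*
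$$\varphi_t\le2\delta+|\xi|^\gamma\big(C|B|+CK\theta^2-\mu/\Lambda\big).\tag{7}$$

*Proof.* Make the maximum strict, double the time variable, and apply the theorem on sums. The gradients $\xi\pm d/2$ are nonzero, and (5) excludes the boundary alternatives. We obtain matrices $X,Y$ with
$$\varphi_t\le2\delta+F(\xi+d/2,X)-F(\xi-d/2,Y),$$
$$X(v+\tfrac w2)\cdot(v+\tfrac w2)-Y(v-\tfrac w2)\cdot(v-\tfrac w2)\le Aw\cdot w+Bv\cdot v\quad\text{for all }v,w.$$
These hold up to arbitrarily small changes of $\varphi_t,\xi,d,A,B$. Such changes are harmless, since the conclusions do not involve $X$ or $Y$.

Put $S=X-Y$, $T=(X+Y)/2$ and $Z=B-S$. The matrix inequality reads
$$2Tv\cdot w\le Zv\cdot v+(A-S/4)w\cdot w .$$
Hence $Z\ge0$, $S\le4A$ and $|T|^2\le|Z|(K+|S|)$. It follows that
$$|X|+|Y|\le2\sqrt{K|Z|}+3(|Z|+|B|).$$
By (F1), (F2) and the bound on $\theta$,
$$\begin{aligned}|\xi|^{-\gamma}(\varphi_t-2\delta)&\le\mathcal M^+_\Lambda(B)-\frac{|Z|}\Lambda+\frac{\Lambda\theta}2(|X|+|Y|)\\&\le\mathcal M^+_{2\Lambda}(B)-\frac{|Z|}{2\Lambda}+\Lambda^3K\theta^2.\end{aligned}$$
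This gives (6). For (7), note that $S\le4A$ implies $|Z|\ge4\mu-|B|$. ∎

## 4. A Lipschitz estimate and two barriers

**Lemma 3.** *Suppose $|u|\le1$, $|u_t-F|\le1$ and $\beta(Du)=0$ in $Q_1(\mathbb H_a)$, with $|g(0)|\le L_0$. For $r<1$, the function $u$ is Lipschitz in $x$ on $Q_r(\mathbb H_a)$. The constant depends only on $n,\gamma,\Lambda,L,L_0,r$.*

For $a\ge1$ this is an interior estimate, and we may take $g=0$.

*Proof.* By translation and (3), it suffices to prove the estimate near $x=0$ at $t=0$.

Take $W=W_{\varepsilon_0}$ and $\xi_0=(0,g(0))$. Since $W$ has minimum value $0$ at $\xi_0$,
$$W(\xi)\simeq|\xi-\xi_0|^2,\qquad W^*(w)-\xi_0\cdot w\simeq|w|^2 .$$
Let $\zeta=1-\rho^2+2t$ and $\psi=J\zeta^{-2}$, with $J$ large. Constants below do not depend on $J$. Consider
$$\Theta=u(x,t)-u(y,t)-hW^*(z/h)-\log\big(1+h\psi(\bar x,t)\big)$$
for $x,y\in\mathbb H_a\cap\overline B_{3/4}$, $t\le0$, $\zeta(\bar x,t)>0$ and $h>0$. We show that $\Theta\le0$. Taking $h=|z|$ then proves the lemma.

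Suppose $\sup\Theta>0$. Where $\Theta>0$ we have
$$c|z|^2/h+\log(1+h\psi)+\Theta\le u(x,t)-u(y,t)-\xi_0\cdot z\le C .$$
Thus $h\psi\le C$ and $|z|^2\le Ch\le C/J$. Along a maximizing sequence, $|z|$ is bounded below by uniform continuity of $u$. Hence $h$ is bounded below and $\psi$ is bounded above. The supremum is therefore attained, with $x,y\in B_{3/4}$ if $J$ is large.

Let $z_0,h_0$ be the values at the maximum, and put $\xi=DW^*(z_0/h_0)$. The equation $\partial_h\Theta=0$ says $W(\xi)=\psi/(1+h_0\psi)$. Therefore
$$|\xi|\simeq|z_0|/h_0\simeq\sqrt\psi .$$

Put $e=z_0/|z_0|$ and $h(z)=h_0\,z\cdot e/|z_0|$. Substitute $h=h(z)$ in $\Theta$, and bound $W^*$ above by a paraboloid touching it at $z_0/h_0$. We find that $u(x,t)-u(y,t)-\varphi$ has a local maximum at the same point, where
$$\varphi=\xi\cdot z-W(\xi)h(z)+C\frac{|z-(z\cdot e)e|^2}{h(z)}+\log\big(1+h(z)\psi(\bar x,t)\big).$$

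At that point $D_z\varphi=\xi$ and $d=h_0D\psi/(1+h_0\psi)$. If $x$ or $y$ lies on $\partial\mathbb H_a$, then $\bar x_n\le|z_0|\le1/(64L)$. By (4) we get $d_n<-L|d'|$, so (5) holds.

We have $|Dh|\simeq\psi^{-1/2}$, $|D\psi|+|\psi_t|\le C\psi/\zeta$ and $|D^2\psi|\le C\psi/\zeta^2$. The mixed derivative of $\varphi$ is $Dh\otimes D\psi/(1+h_0\psi)^2$, of size at most $C\sqrt\psi/\zeta$. By Cauchy's inequality, we may take
$$A=\frac C{h_0}(I-e\otimes e)-c\psi\,e\otimes e,\qquad B=C\zeta^{-2}I,\qquad K=\frac C{h_0}.$$
Moreover $\theta\le CJ^{-1/2}$, $K\theta^2\le C\zeta^{-2}$ and $|\varphi_t|\le C/\zeta$. Since $|\xi|^{-\gamma}\le|\xi|$, inequality (7) gives
$$c\psi\le C\zeta^{-2}+C\sqrt\psi/\zeta .$$
That is, $cJ\le C+C\sqrt J$, which is false for large $J$. ∎

**Lemma 4.** *Suppose $|u_t-F|\le\delta$ in an interior cylinder $\overline B_r(x_0)\times[t_1,t_2]$, where $u$ is $J$-Lipschitz in $x$. Then*
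$$|u(x_0,t_2)-u(x_0,t_1)|\le Jr+(C/r+\delta)(t_2-t_1),\qquad C=C(n,\gamma,\Lambda,J).$$

*Proof.* The function
$$\phi=u(x_0,t_1)+Jr+2Jr^{1-\ell}|x-x_0|^\ell+(C/r+\delta)(t-t_1)$$
is admissible and satisfies $\phi_t>F(D\phi,D^2\phi)+\delta$. This uses only the bound $|F(\xi,X)|\le n\Lambda|\xi|^\gamma|X|$ for $|\xi|\le2\ell J$.

We have $u\le\phi$ at $t=t_1$. At each time, $u-\phi$ is smaller on $\partial B_r(x_0)$ than at $x_0$. So $u-\phi$ has no positive maximum. The lower bound is symmetric. ∎

Apply this at $x+2re_n$ with $r=|t-s|^{1/2}$. A model solution that is Lipschitz in $x$ then satisfies, up to the flat boundary,
$$|u(x,t)-u(x,s)|\le C|t-s|^{1/2}.\tag{8}$$

**Lemma 5.** *Given $A_0>0$ and $R_0\in(0,\frac14]$, there are $T,T',c>0$ and a smooth function $\phi$ on $\mathbb R^n\times[-T,T']$ such that:*

1. *$\phi(\cdot,-T)\le A_0$, and $\phi(\cdot,-T)\le0$ where $\rho\ge R_0$;*
2. *$\phi<0$ where $\rho\ge1$, and $\phi(0,0)>0$;*
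3. *on $\{\phi\ge0\}$, $\phi$ is admissible and $\phi_t\le|D\phi|^\gamma\mathcal M^-_\Lambda(D^2\phi)-c$;*
4. *$\phi_n\ge L|D'\phi|+c$ on $\{\phi\ge0,\ x_n\le\frac1{64L}\}$.*

*Proof.* Let $\|y\|=\rho(x^*+y)$ and $\omega(y)=e^{-m\|y\|^\ell}-e^{-m}$. Put
$$\phi=A\,\omega\Big(\frac{x-x^*}R\Big),\qquad A=A_0(R_0/R)^k,\qquad \dot R=\kappa A^\gamma R^{-1-\gamma}.$$
Choose $T,T'$ so that $R(-T)=R_0$, $R(0)=\frac34$ and $R(T')=\frac78$. Properties 1 and 2 are immediate, and 4 follows from (4).

Property 3 reduces to
$$\kappa(-k\omega-y\cdot D\omega)<|D\omega|^\gamma\mathcal M^-_\Lambda(D^2\omega)\quad\text{for }\|y\|\le1 .$$
The right side is continuous, by the choice of $\ell$. Choose $m$ so large that it is positive for $\frac12\le\|y\|\le1$. Choose $\kappa$ so small that the inequality holds there for every $k\ge0$. Finally choose $k$ so large that it holds for $\|y\|\le\frac12$, where $\omega$ has a positive lower bound. ∎

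## 5. Ancient solutions have a linear blow-down

**Proposition 6.** *Let $\mathbb H$ be $\mathbb H_0$ or $\mathbb R^n$. Let $u$ be a model solution on $\mathbb H\times(-\infty,0]$, uniformly Lipschitz in $x$, with $u(0,0)=0$. Put $u_R(x,t)=u(Rx,R^2t)/R$. Then $u_{R_k}\to q\cdot x$ locally uniformly, for some $q\in\mathbb R^n$ and some $R_k\to\infty$.*

*Proof.* If $\mathbb H=\mathbb R^n$, we regard every gauge as adapted.

Let $\mathcal K$ be the closed convex hull of the gradients of $u(\cdot,t)$ at interior points of differentiability, for all $t\le0$. This set is the same for every $v=u_R$. We use two elementary facts:

- $v(x,t)-v(y,t)=\bar\xi\cdot(x-y)$ for some $\bar\xi\in\mathcal K$;
- the gradient of a smooth function touching $v(\cdot,t)$ at an interior point, from either side, lies in $\mathcal K$.

Constants in this proof may depend on $\mathcal K$ and the gauge, but not on $R$ or $h$.

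**Step 1: a Bernstein inequality.** Let $V$ be a gauge with $m:=\max_{\mathcal K}V>V(0)$. For $v=u_R$ and $h>0$ define
$$w_h(\bar x,t)=m-\max\Big\{\frac{v(x,t)-v(y,t)}h-V^*\Big(\frac zh\Big):\ x,y\in\mathbb H,\ x+y=2\bar x\Big\}.$$
Maximizers satisfy $|z|\le Ch$, and $w_h$ is continuous. As $h\to0$, we have $w_h\to m-V(Dv)$ at every interior point of spatial differentiability.

At a maximizer put $\xi=DV^*(z/h)$, and take $\bar\xi$ as above. The maximum equals $V(\xi)+DV(\xi)\cdot(\bar\xi-\xi)$. By uniform convexity,
$$w_h\ge m-V(\bar\xi)+c|\bar\xi-\xi|^2\ge0.\tag{9}$$

Let $\phi$ touch $w_h$ from below at a point where $w_h<\delta$, for a small fixed $\delta$. By (9), $\xi$ is bounded and $V(\xi)\ge m-C\sqrt\delta$. Since $m>V(0)$, it follows that $c\le|\xi|\le C$.

The function $v(x,t)-v(y,t)-hV^*(z/h)+h\phi(\bar x,t)$ has a local maximum. Replace $V^*$ by a paraboloid touching it from above. We are then in the setting of Lemma 2, with
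$$d=-hD\phi,\qquad B=-hD^2\phi,\qquad K=C/h .$$
The remaining hypotheses of that lemma hold in each of the following cases.

- **(a)** The point $\bar x$ is at distance more than $Ch$ from $\partial\mathbb H$. Then $x,y$ are interior and $\xi\pm d/2\in\mathcal K$. So $V(\xi)+c|d|^2\le m$, which gives $|d|^2\le C\sqrt\delta$.
- **(b)** The gauge $V$ is adapted, $\phi_n>L|D'\phi|$, and $h|D\phi|$ is small. Then (5) holds.

In both cases (6) gives
$$\phi_t\ge\mathcal M^-_{\Lambda'}(D^2\phi)-C|D\phi|^2$$
for a fixed $\Lambda'$. Put $\Gamma(s)=1-\exp(-C\Lambda'\min(s,\delta))$. The chain rule shows that, for test functions as in (a) or (b),
$$\partial_t\Gamma(w_h)\ge\mathcal M^-_{\Lambda'}\big(D^2\Gamma(w_h)\big).\tag{10}$$
This includes points where $w_h\ge\delta$. There a test function has a local maximum, so (10) is immediate in the interior and (b) is impossible on the boundary.

**Step 2: the largest gradient is seen in the interior.** In Steps 2 and 3 assume that
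$$m:=\max_{\mathcal K}W>W(0)\quad\text{for some adapted gauge }W.\tag{11}$$
Apply Step 1 with $V=W$. Take $\phi,T$ from Lemma 5 with $\gamma=0$, $\Lambda=\Lambda'$, $A_0=1$ and $R_0=\frac18$. Put $E=\{\rho\le\frac14\}$. We claim that
$$\sup_E W\big(Du_R(\cdot,-T)\big)\to m\quad\text{as }R\to\infty.\tag{12}$$

Otherwise this supremum is at most $m-\delta_1$ for some $\delta_1>0$ and arbitrarily large $R$. Fix such an $R$ and let $h$ be small. On $\{\rho\le\frac18\}\times\{-T\}$ we may take $\bar\xi$ in the convex set $\{W\le m-\delta_1\}$. So (9) gives $w_h\ge\delta_1$ there.

By Lemma 5 and (10), the function $\Gamma(w_h)-\Gamma(\delta_1)\phi$ has no negative minimum for $-T\le t\le0$. Here we use (a) away from the boundary and (b) near it.

Let $h\to0$. Since $\phi(0,0)>0$, we get $W(Du_R)\le m-\delta_2$ in $Q_r(\mathbb H)$, with $r,\delta_2>0$ independent of $R$. Thus $W(Du)\le m-\delta_2$ in $Q_{rR}(\mathbb H)$, and hence everywhere. Since $W$ is convex, this contradicts the definition of $m$.

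**Step 3: conclusion under (11).** By (8), some sequence $u_{R_k}$ with $R_k\to\infty$ converges locally uniformly to a model solution $\bar u$.

Fix $r>0$ and apply (12) to $rR_k$. Along a subsequence there are points $P_k\in rE\times\{-r^2T\}$ with $Du_{R_k}(P_k)\to q$ and $W(q)=m$. In particular $q\ne0$. The gauge
$$V(\xi)=W(\xi)+DW(q)\cdot(\xi-q)$$
satisfies $V(\xi)\le m-c|\xi-q|^2$ whenever $W(\xi)\le m$. Hence $\max_{\mathcal K}V=m>V(0)$, and case (a) of Step 1 applies to $V$.

Let $S$ be a compact subset of $\operatorname{int}\mathbb H\times(-\infty,-r^2T)$. Apply the weak Harnack inequality to (10) and let $h\to0$. This gives
$$\int_S\Gamma\big(m-V(Du_{R_k})\big)^s\le C\,\Gamma\big(m-V(Du_{R_k}(P_k))\big)^s\longrightarrow0 .$$
So $Du_{R_k}\to q$ in measure on $S$, and $D\bar u=q$ for $t<-r^2T$.

Since $r$ is arbitrary, $\bar u-q\cdot x$ depends only on $t$. The equation and $F(q,0)=0$ show that it vanishes.

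**Step 4: reduction to one dimension.** Suppose (11) fails. If $\mathbb H=\mathbb R^n$, the gauge $|\xi|^2$ gives $Du=0$, so $u=0$.

If $\mathbb H=\mathbb H_0$, the gauges $W_\varepsilon$ give $|\xi'|^2\le\varepsilon N(0)^2$ on $\mathcal K$. Letting $\varepsilon\to0$ shows that $u=u(s,t)$, where $s=x_n$. Test functions then have $D'\phi=0$ at the point of contact. So we may replace $g$ by the constant $c_0=g(0)$. Replacing $u$ by $-u$ if necessary, assume $c_0\ge0$.

The gauges
$$|\xi'|^2+(\xi_n-c_0)_+^2+\varepsilon(\xi_n-c_0)_-^2$$
are now adapted. If one of them satisfies (11), Steps 2 and 3 finish the proof. Otherwise $0\le u_s\le c_0$. It remains to show that $u_s\ge c_0$ when $c_0>0$. The equation then gives $u=c_0x_n$.

**Step 5: the one-dimensional case.** Put $\iota=1+\gamma-\frac1{\ell-1}>0$. Fix $\kappa>0$ and $c_1\in(0,c_0)$. Solve
$$F(we_n,\,w'e_n\otimes e_n)=-\kappa w^\iota,\qquad w(0)=c_1 .$$
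By (F1) and (F2), this is an equation $w'=G(w)$ with $G$ continuous and $-G(w)\simeq\kappa w^{1-1/(\ell-1)}$. So $w$ decreases strictly to $0$ at some $s_0>0$, and $w\le C(s_0-s)^{\ell-1}$. Extend $w$ by zero. Then $\varphi(s)=\int_0^sw$ is $C^2$ and admissible everywhere.

We claim that
$$u(s',t)-u(s,t)\ge\varphi(s')-\varphi(s)\quad\text{for }0\le s\le s'.\tag{13}$$
If not, there is $\vartheta>0$ such that, for all small $\delta>0$,
$$\sup_{s\le s',\ t\le0}\big[(u-\varphi)(s,t)-(u-\varphi)(s',t)+\delta t\big]>\vartheta .$$
Recall that $u$ is nondecreasing in $s$ and that $\varphi$ is constant beyond $s_0$. So the supremum is attained with $s<s'\le s_0$, and any such maximizer has $s'-s\ge\vartheta/c_0$.

Now maximize
$$(u-\varphi)(s,t)-(u-\varphi)(s',t')+\delta t-j(t-t')^2$$
over $0\le s\le s'\le s_0$ and $t,t'$ in a large compact interval ending at $0$. As $j\to\infty$, the maximizers approach those above. The constraint $s'\le s_0$ is harmless, because $u-\varphi$ is nondecreasing beyond $s_0$. If $s=0$, the boundary alternative fails because $\varphi'(0)<c_0$. Hence
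$$-\delta+2j(t-t')\le-\kappa w(s)^\iota,\qquad 2j(t-t')\ge-\kappa w(s')^\iota .$$
In the limit, $\kappa(w(s)^\iota-w(s')^\iota)\le\delta$ with $s'-s\ge\vartheta/c_0$. For small $\delta$ this contradicts the strict monotonicity of $w$ on $[0,s_0]$.

This proves (13). Letting $\kappa\to0$ and then $c_1\to c_0$ gives $u_s\ge c_0$. ∎

## 6. Compactness and improvement of flatness

An open set $D$ with $0\in\overline D$ is *$\delta$-flat* if, for some $a\in[0,2]$,
$$B_1\cap\{x_n>-a+\delta\}\subset D\cap B_1\subset\{x_n>-a-\delta\}.$$
This includes the interior case $B_1\subset D$. A *$\delta$-solution* in $Q_1(\overline D)$ is a continuous function that satisfies, in the viscosity sense,
$$|u_t-F(Du,D^2u)|\le\delta,\qquad|\beta(Du)|\le\delta(1+|Du|)\ \text{ on }\partial D .$$
Here $F\in\mathcal F(\gamma,\Lambda)$ and the $L$-Lipschitz function $g$ are arbitrary.

**Lemma 7.** *Let $\delta_k\to0$. Let $u_k=q_k\cdot x+\eta_kv_k$ be $\delta_k\eta_k$-solutions in $\delta_k$-flat domains $D_k$, with $|v_k|\le1$. Assume one of the following.*

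- *(I) $q_k=0$ and $\eta_k=1$. Put $(\tilde\gamma,\tilde\Lambda)=(\gamma,\Lambda)$.*
- *(II) $1/M\le|q_k|\le M$ and $\eta_k\to0$. Put $(\tilde\gamma,\tilde\Lambda)=(0,(2M)^{|\gamma|}\Lambda)$.*

*Then there is a model solution $v$ in some $Q_{1/2}(\mathbb H_a)$ such that, along a subsequence, $v_k(P_k)\to v(P)$ whenever $P_k\to P\in Q_{1/2}(\mathbb H_a)$. Its operator lies in $\mathcal F(\tilde\gamma,\tilde\Lambda)$, and its boundary function satisfies $|\tilde g(0)|\le L_0(n,\tilde\gamma,\tilde\Lambda,L)$.*

*Proof.* The function $v_k$ solves, with errors $O(\delta_k)$, the problem given by
$$\tilde F_k(\xi,X)=\frac{F_k(q_k+\eta_k\xi,\eta_kX)}{\eta_k},\qquad\tilde\beta_k(\xi)=\frac{\beta_k(q_k+\eta_k\xi)}{\eta_k}=\xi_n-\tilde g_k(\xi').$$
Each $\tilde g_k$ is $L$-Lipschitz. For bounded $\xi$ and large $k$,
$$|\xi|^{\tilde\gamma}\mathcal M^-_{\tilde\Lambda}(X)\le\tilde F_k(\xi,X)\le|\xi|^{\tilde\gamma}\mathcal M^+_{\tilde\Lambda}(X).\tag{14}$$
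In case (II), any fixed test function can be used for large $k$, since $q_k+\eta_kD\phi\ne0$. Pass to a subsequence with $a_k\to a$ and $\tilde F_k\to\tilde F\in\mathcal F(\tilde\gamma,\tilde\Lambda)$. In case (II), $\tilde F$ is independent of $\xi$ by (F2).

**Step 1: interior compactness.** By Lemma 3, the $u_k$ are uniformly Lipschitz in $x$ on compact interior sets. In case (II) we show the same for $v_k$.

Take an interior cylinder $\overline B_{2r}(x_0)\times[t_0-r^2,t_0]$. For $|z|\le r$ and $|\bar x-x_0|\le r$, consider
$$v_k(x,t)-v_k(y,t)-\log(1+J|z|)-2r^{-2}\big(|\bar x-x_0|^2+t_0-t\big).$$
Suppose its maximum is positive. Then $z\ne0$ and $1+J|z|\le e^2$. For large $J$ it is a local maximum. Also
$$|\bar x-x_0|^2\le C\big(v_k(x,t)-v_k(y,t)\big)\le C|z|/\eta_k .$$
Apply Lemma 2 to $u_k$ with the corresponding test function. We have
$$|\xi-q_k|\le\eta_kJ,\quad\theta^2\le C\eta_k|z|,\quad K=\eta_kJ/|z|,\quad\mu\ge e^{-4}\eta_kJ^2,\quad|B|+|\varphi_t|\le C\eta_k .$$
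So (7) gives $cJ^2\le C+C\eta_kJ$. This is false if $J$ is large and then $k$ is large. Taking $\bar x=x_0$ and $t=t_0$ gives the Lipschitz bound.

By Lemma 4 and (14), the $v_k$ are also equicontinuous in time. A subsequence converges locally uniformly in the interior to a solution $v$ of $v_t=\tilde F$. If $a\ge\frac12$, we take $\tilde g=0$ and are done. Assume $a<\frac12$.

**Step 2: $\tilde g_k(0)$ is bounded.** Put $x_1=-(a+\frac18)e_n$ and $\phi=J|x-x_1|^{-m}+6t$. Choose $m$ and then $J$ so large that $J(7^m-4^m)>2$ and
$$\phi_t+1<|D\phi|^{\tilde\gamma}\mathcal M^-_{\tilde\Lambda}(D^2\phi)\quad\text{for }\tfrac1{16}\le|x-x_1|\le\tfrac14 .$$
This is possible because $\tilde\gamma>-1$.

Minimize $v_k-\phi$ over $(\overline D_k\cap\overline B_{1/4}(x_1))\times[-\frac12,0]$. Since $|v_k|\le1$, the minimum is not attained at $t=-\frac12$ or at $|x-x_1|=\frac14$. The differential inequality fails at the minimum, so the boundary alternative holds: $\tilde\beta_k(D\phi)\le o(1)$. Hence $\tilde g_k(0)\ge-L_0$. The upper bound is symmetric. We may assume $\tilde g_k\to\tilde g$.

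**Step 3: convergence at the boundary.** Fix $P_0=(x_0,t_0)\in Q_{1/2}(\mathbb H_a)$ with $x_0\in\partial\mathbb H_a$. Let $m^+$ and $m^-$ be the largest and smallest subsequential limits of $v_k(P_k)$, over all sequences $P_k\to P_0$. Suppose $m^+-m^-=4A_0>0$.

Use the coordinates $(x_0+rx,\ t_0+r^{2+\tilde\gamma}t)$, with $r$ small. This preserves (14) and multiplies $\tilde g_k(0)$ by $r$. By the interior case of Lemma 3, there is $R_0\in(0,\frac14]$ such that
$$\operatorname*{osc}_{\{\rho\le R_0\}}v(\cdot,t)\le A_0/2$$
for each fixed $t\le0$ and all small $r$. The number $R_0$ does not depend on $t$ or $r$.

Take $\phi,T,T',c$ from Lemma 5 for $\tilde\gamma,\tilde\Lambda,A_0,R_0$, and fix $0<\vartheta<\phi(0,0)$. Fix $r$ so small that $rL_0<c/2$ and, for large $k$,
$$m^--\vartheta\le v_k\le m^++\vartheta$$
on the part of $\{\rho\le1\}\times[-T,T']$ where $v_k$ is defined.

By symmetry assume $v(x^*,-T)\ge m^-+2A_0$. For large $k$, the function $v_k-m^-+\vartheta-\phi$ is nonnegative at $t=-T$ and wherever $\phi\le0$. It has no negative minimum elsewhere, since properties 3 and 4 of Lemma 5 exclude both viscosity alternatives. So $v_k\ge m^--\vartheta+\phi$. This gives $m^-\ge m^--\vartheta+\phi(0,0)$, a contradiction.

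Thus $m^+=m^-$. The stated convergence follows, the limit is continuous, and by stability it is a model solution. ∎

**Proposition 8.** *There are constants $C_0\ge1$ and $C_1(M)$ with the following property. For $\tau\in(0,\frac14]$ there are $\delta,r_*>0$, depending also on $M$ in (II), such that the following hold whenever $D$ is $\delta$-flat and $u(0,0)=0$.*

*(I) Let $u$ be a $\delta$-solution with $|u|\le1$. Then there are $r\in[r_*,\tau]$ and $|q|\le C_0$ with $|u-q\cdot x|\le\tau r$ in $Q_r(\overline D)$.*

*(II) Let $u$ be a $\delta\eta$-solution with $|u-q\cdot x|\le\eta\le\delta$ and $1/M\le|q|\le M$. Then there are $r\in[r_*,\tau]$ and $\tilde q$ with $|\tilde q-q|\le C_1\eta$ and $|u-\tilde q\cdot x|\le\tau\eta r$ in $Q_r(\overline D)$.*

*All constants may depend on $n,\gamma,\Lambda,L$.*

*Proof.* Otherwise there are counterexamples with $\delta=r_*=1/k$. Lemma 7 gives a limit $v$ with $v(0,0)=0$. By Lemma 3, $v$ is Lipschitz in $x$ on $Q_{1/4}(\mathbb H_a)$, with a bound independent of $\tau$ and of the sequence. Call this bound $C_0$ in case (I) and $C_1$ in case (II).

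By (8), the functions $v(sx,s^2t)/s$ converge, along a sequence $s\to0$, to a solution as in Proposition 6. Apply that proposition to the limit, and then take $s$ small. We obtain $r<\tau$ and a vector $q'$, bounded by the Lipschitz constant, with
$$|v-q'\cdot x|\le\tau r/2\quad\text{in }Q_{2r}(\mathbb H_a).$$
Hence $|v_k-q'\cdot x|\le\tau r$ in $Q_r(\overline D_k)$ for large $k$, a contradiction. ∎

## 7. Proof of the Theorem

Fix $P_0=(x_0,t_0)\in Q_{3/4}(\overline\Omega)$ and a small radius $r_0\le\frac14$, to be chosen below.

**Freezing the boundary condition.** Let $\hat x$ be a point of $\partial\Omega$ nearest to $x_0$. If $|\hat x-x_0|\ge r_0$, take $g=0$. Otherwise rotate so that $\nu(\hat x)=e_n$, and put $b_0(\xi)=b(\hat x,t_0,u(P_0),\xi)$. By (B1), the zero set of $b_0$ is the graph of an $L$-Lipschitz function $g$. Moreover $b_0$ has the sign of $\beta$, and $|\beta|\le|b_0|$.

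Since $\Omega$ is $C^1$, the sets $(\Omega-x_0)/r$ with $r\le r_0$ are $\omega(r_0)$-flat. Here $\omega(r_0)\to0$ as $r_0\to0$, uniformly in $x_0$.

Put
$$u_{r,\lambda}(x,t)=\frac{u(x_0+rx,\,t_0+\lambda^{-\gamma}r^2t)-u(P_0)}{\lambda r},\qquad M=\max(8,2C_0).$$
If $|u_{r,\lambda}|\le M+1$, then (B2) shows that $u_{r,\lambda}$ is an $\mathcal E(r,\lambda)$-solution, where
$$\mathcal E(r,\lambda)=CK_0\Big[r\lambda^{-1-\gamma}+(r+\lambda^{-\gamma}r^2)^\sigma(1+\lambda^{-1})+r^\sigma\lambda^{\sigma-1}\Big].$$

**Choice of constants.** Let $\kappa=\min(1,2^{-\gamma/2})$. We choose the remaining constants in this order.

1. Choose $\tau\le\kappa/4$ so small that both $\mathcal E$ and $\lambda^{-\gamma}r^2$ are at least halved whenever $(r,\lambda)$ is replaced by $(r',\lambda')$ with $r'\le\tau r$ and $\lambda'\in\{\lambda,\lambda/2\}$.
2. Let $\delta_2$ be given by Proposition 8(II) for $M$ and $\tau$.
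3. Choose $\eta_0\le\min(\tau,\delta_2)$ with $2C_1\eta_0\le\frac18$.
4. Let $\delta_1$ be given by Proposition 8(I), with $\eta_0$ in place of $\tau$.
5. Put $\lambda_0=2K_0/r_0$. Choose $r_0$ so small that $\lambda_0^{-\gamma}r_0^2\le\frac14$, $\omega(r_0)\le\min(\delta_1,\delta_2)$ and $\mathcal E(r_0,\lambda_0)\le\min(\delta_1,\delta_2\eta_0)$.

We now construct pairs $(r_j,\lambda_j)$ and write $u_j=u_{r_j,\lambda_j}$. Initially $|u_0|\le1$.

**Degenerate phase.** Suppose $|u_j|\le1$. Proposition 8(I) gives $r\le\eta_0$ and $q$ with $|u_j-q\cdot x|\le\eta_0r$ in $Q_r$. If $|q|\le\frac14$, put $r_{j+1}=\kappa rr_j$ and $\lambda_{j+1}=\lambda_j/2$. Since $2^\gamma\kappa^2\le1$,
$$|u_{j+1}|\le\frac2{\kappa r}\Big(\frac{\kappa r}4+\eta_0r\Big)\le1,$$
and we repeat this step.

**Nondegenerate phase.** If at some step $|q|>\frac14$, put $r_{j+1}=rr_j$ and $\lambda_{j+1}=\lambda_j$. Then $|u_{j+1}-q\cdot x|\le\eta_0$.

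From now on keep $\lambda$ fixed. Apply Proposition 8(II) successively with $\eta=2^{-i}\eta_0$, $i=0,1,\dots$, each time multiplying the radius by the resulting $r$. The slopes move by at most $2C_1\eta_0\le\frac18$ in total, so their lengths stay in $[1/M,M]$. The errors are at least halved at each step. Hence the hypotheses persist.

**Conclusion.** Put $T_j=\lambda_j^{-\gamma}r_j^2$. Whether or not the second phase begins, there is $c=c(n,\gamma,\Lambda,L,\sigma)>0$ with
$$c\le\frac{r_{j+1}}{r_j}\le\frac12,\qquad c\le\frac{T_{j+1}}{T_j}\le\frac12,\qquad2^{-j}\lambda_0\le\lambda_j\le\lambda_0 .$$
There are also vectors $\xi_j$, equal to $0$ in the degenerate phase, such that
$$|u(x,t)-u(P_0)-\xi_j\cdot(x-x_0)|\le2^{-j}\lambda_0r_j\tag{15}$$
for $x\in\overline\Omega\cap B_{r_j}(x_0)$ and $0\le t_0-t<T_j$.

The set $\Omega\cap B_{r_{j+1}}(x_0)$ contains a ball of comparable radius. So (15) gives $|\xi_{j+1}-\xi_j|\le C2^{-j}$. Hence $\xi_j$ converges to a limit, which is $Du(P_0)$, and $|Du(P_0)|\le C$.

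Since $\gamma>-1$, we also have $r_j=\lambda_j^{\gamma/2}T_j^{1/2}\le C2^{j/2}T_j^{1/2}$. Choose $\alpha\in(0,1)$ with $c^\alpha\ge\frac12$. Then $2^{-j}\le C\min(r_j,T_j)^\alpha$, and (15) yields
$$|u(x,t_0)-u(P_0)-Du(P_0)\cdot(x-x_0)|\le C|x-x_0|^{1+\alpha},$$
$$|u(x_0,t)-u(P_0)|\le C(t_0-t)^{(1+\alpha)/2}\quad\text{for }t\le t_0 .$$

These estimates hold at every $P_0\in Q_{3/4}(\overline\Omega)$. Take two points of $Q_{1/2}(\overline\Omega)$ at small parabolic distance $r$. Their affine approximations differ by at most $Cr^{1+\alpha}$ on a nearby ball in $\Omega$ of radius comparable to $r$. So their gradients differ by at most $Cr^\alpha$. ∎
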